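\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,enumitem}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\MLQ}{MLQ}
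\DeclareMathOperator{\bMLQ}{bMLQ}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\quinv}{quinv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\im}{im}

\title{Twisted multiline queues for the ASEP and the $t$-TAZRP\\ via random nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a random pairing algorithm on fermionic and bosonic multiline queues of arbitrary composition shape, for every value $t\geq 0$, $t\neq 1$, of the asymmetry parameter. We prove that its output and its major index are preserved by a random analogue of the combinatorial R matrix. At $t=0$ this is the invariance theorem of Mandelshtam--Scrimshaw (2024). It follows that every ordering of the rows samples the stationary distributions of the multispecies ASEP and $t$-TAZRP on a ring, and gives formulas for the Macdonald polynomials $P_\lambda$ and $\widetilde H_\lambda$ at general $(q,t)$. The proof identifies the algorithm with Gaussian elimination on a random nilpotent matrix over $\FF_p[[z]]$.
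\end{abstract}

\section{Introduction}

This article concerns two multispecies particle systems on the ring $\ZZ/n\ZZ$, each depending on a parameter $t\geq 0$. In the \dfn{asymmetric simple exclusion process (ASEP)}, a site holds at most one particle, and two neighbours trade places at rate $1$ or $t$ according to which has the larger label. Ferrari--Martin~\cite{FM} obtained the stationary distribution at $t=0$ by projecting fermionic multiline queues of partition shape. Martin~\cite{Martin} reached general $t$ by letting a particle decline each possible partner with probability $t$. Corteel--Mandelshtam--Williams~\cite{CMW} refined these weights to a formula for the Macdonald polynomial $P_\lambda(\xx;q,t)$.

In the \dfn{totally asymmetric zero range process ($t$-TAZRP)}, a site may hold any number of particles, and the jump rates depend on $t$ and on site parameters $x_1,\dots,x_n$. Bosonic multiline queues of partition shape were introduced by Kuniba--Maruyama--Okado~\cite{KMO16} for a closely related process without the parameter $t$. Ayyer--Mandelshtam--Martin~\cite{AMM1,AMM2} found the stationary distribution for all $t$ and connected it with the modified Macdonald polynomial $\widetilde H_\lambda(\xx;q,t)$.

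At $t=0$ the rows need not be sorted by size. Arita--Ayyer--Mallick--Prolhac~\cite{AAMP1} defined a projection on such \dfn{twisted} fermionic multiline queues and conjectured that the order of the rows is irrelevant. Aas--Grinberg--Scrimshaw~\cite{AGS} proved this using the combinatorial R matrix, whose connection with multiline queues goes back to~\cite{KMO15}. Mandelshtam--Scrimshaw~\cite{MS} gave a pairing and collapsing procedure covering both the fermionic and the bosonic case, and their main theorem says that it is invariant under the combinatorial R matrix. Mandelshtam--Valencia-Porras~\cite{MV} found an invariant major index, and with it twisted formulas for $P_\lambda(\xx;q,0)$. For $t>0$, the closest work we know is~\cite{AAMP2}, where operators that add species to the homogeneous ASEP in any order are built as traces over tensor products of oscillator representations.

Here we remove the hypothesis $t=0$ from the theorem of~\cite{MS}. For every $t\geq 0$ other than the symmetric point $t=1$, we define a random procedure on twisted multiline queues $\Qbf$ of both kinds. It produces a word $\Phi(\Qbf)$, an integer $\maj(\Qbf)$, and multiline queues $\sigma_i(\Qbf)$ in which the sizes of two adjacent rows are exchanged. The new feature is that a strand may displace a longer one, so that the number of turns a strand has made around the ring affects which particle collapses. Our main result (Theorem~\ref{thm:main}) is that $\sigma_i$ is a probabilistic bijection preserving the weight, $\Phi$ and $\maj$. For $t>0$ no deterministic map can play this role (Remark~\ref{rem:sharp}). As consequences, the row operators commute for general $\xx,q,t$ (Corollary~\ref{cor:commute}), and every ordering of the rows yields $P_\lambda$ and $\widetilde H_\lambda$ (Theorem~\ref{thm:macdonald}) and the stationary distributions of both processes (Corollary~\ref{cor:stationary}).

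The proof in~\cite{MS} rests on the Yang--Baxter equation. Ours uses linear algebra over $\FF_p((z))$, where $t=p^{\pm1}$. A multiline queue specifies a random block triangular matrix, the labels are the sizes of its Jordan blocks, and the invariance reduces to the fact that a matrix and its transpose have the same Smith normal form. Several ideas behind this are borrowed. Mellit~\cite{Mellit} obtained $\widetilde H_\lambda$ by counting nilpotent matrices over power series rings according to a degree statistic. Karp--Thomas~\cite{KT} built a probabilistic Burge correspondence from random nilpotent matrices over a finite field. Lemma~\ref{lem:transpose} is an elementary form of the fact that a nilpotent orbital integral for $GL_n$ does not depend on the parabolic subgroup used to compute it; see Howe~\cite{Howe}.

Section~\ref{sec:defs} fixes notation and states the known formulas for partition shape. Section~\ref{sec:proj} defines the random projection map. In Section~\ref{sec:nilp} we express it through nilpotent matrices and prove the main theorem. Section~\ref{sec:appl} contains the applications.

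\section{Definitions}\label{sec:defs}

Fix $n\geq 1$. The sites of the ring are $[n]=\{1,\dots,n\}$, and the edge between $n$ and $1$ is the \dfn{seam}. For multisets of sites, $A+B$ and $A-B$ denote sum and difference, and $A(a)$ is the multiplicity of $a$ in $A$. Write $[r]_t=1+t+\dots+t^{r-1}$ and $[r]_t!=[1]_t\cdots[r]_t$. The conjugate of a partition $\lambda$ is $\lambda'$, and $n(\lambda')=\sum_i\binom{\lambda_i}{2}$.

\subsection{Multiline queues}

A \dfn{fermionic row} is a subset of $[n]$, and a \dfn{bosonic row} is a finite multiset with entries in $[n]$. The \dfn{weight} of a row $Q$ is
\[
\wt(Q)=\prod_a x_a^{Q(a)}\quad\text{(fermionic)},\qquad
\wt(Q)=\frac{[\abs{Q}]_t!}{\prod_a [Q(a)]_t!}\prod_a x_a^{Q(a)}\quad\text{(bosonic)}.
\]
A \dfn{multiline queue} is a tuple $\Qbf=(Q_1,\dots,Q_k)$ of rows of one kind, listed from the bottom. Its \dfn{shape} is $\alpha=(\abs{Q_1},\dots,\abs{Q_k})$, its \dfn{content} is $Q_1+\dots+Q_k$, and $\wt(\Qbf)=\prod_j\wt(Q_j)$. It is \dfn{straight} if $\alpha$ is weakly decreasing. The fermionic and bosonic multiline queues of shape $\alpha$ form the sets $\MLQ(\alpha,n)$ and $\bMLQ(\alpha,n)$.

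A \dfn{word} $u$ is a finite multiset of particles, each having a site and a positive integer label. It is fermionic if no two particles share a site, and we then list its labels with $0$ for an empty site. A word is determined by its \dfn{level sets} $u^{(1)}\supseteq u^{(2)}\supseteq\cdots$, where $u^{(m)}$ is the multiset of sites of the particles with label at least $m$. It has \dfn{type} $\lambda$ if its labels are the parts of $\lambda$, that is, if $\abs{u^{(m)}}=\lambda'_m$ for all $m$.

\subsection{ASEP and $t$-TAZRP}

The ASEP of type $\lambda$ is the Markov chain on fermionic words of type $\lambda$ in which cyclically adjacent letters $b\,a$ become $a\,b$ at rate $1$ if $a>b$, and at rate $t$ if $a<b$. The $t$-TAZRP of type $\lambda$, with parameters $x_a>0$, is the Markov chain on all words of type $\lambda$ in which the $j$th largest particle at site $a$ jumps to $a+1$ at rate $t^{j-1}/x_a$.

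\subsection{Formulas for partition shape}\label{sec:known}

Take $\Qbf\in\MLQ(\lambda',n)$ and give the top row the label $1$. Working downwards, link the particles of each row to distinct particles of the row below, in decreasing order of label. Among the particles of label $\ell$, those directly above an unlinked particle are linked to it first, with weight $1$. The others are then linked from right to left, in all possible ways, and such a link from site $a$ to site $b$ has weight
\begin{equation}\label{eq:omega}
\frac{(1-t)\,t^{s}\,q^{\ell\varepsilon}}{1-q^{\ell}t^{\varphi}}.
\end{equation}
Here $\varphi$ is the number of unlinked particles in the lower row just before the link is made, $s$ is the number of those passed in going right from $a$ to $b$, and $\varepsilon\in\{0,1\}$ records whether this path crosses the seam. The particle at $b$ gets the label $\ell+1$, and particles left unlinked get the label $1$. Let $F_w(\xx;q,t)$ be the sum of $\wt(\Qbf)$ times the product of the link weights, over all $\Qbf$ and all linkings for which the labelled bottom row is $w$.

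\begin{theorem}[\cite{CMW}; see also \cite{Martin}]\label{thm:CMW}
The sum of $F_w$ over fermionic words of type $\lambda$ is $P_\lambda(\xx;q,t)$. The stationary probability of $w$ in the ASEP is proportional to $F_w(1,\dots,1;1,t)$.
\end{theorem}

For the bosonic case, let $T$ range over arrays with entries $T(j,i)\in[n]$ for $1\leq j\leq\lambda_i$, and put $T(\lambda_i+1,i)=0$. Let $\quinv(T)$ count the triples $(j,i,i')$ with $i<i'\leq\lambda'_j$ for which $(a,b,c)=(T(j+1,i),T(j,i),T(j,i'))$ satisfies
\begin{equation}\label{eq:quinv}
a<b<c,\qquad b<c<a,\qquad c<a<b,\qquad\text{or}\qquad a=b\neq c.
\end{equation}
For $a\neq0$, this says that $c$ strictly precedes $b$ in the list $a-1,a-2,\dots,a-n$ of sites. Let $\comaj(T)$ be the sum of $\lambda_i-j$ over all $(j,i)$ with $T(j+1,i)\leq T(j,i)$. This is $n(\lambda')$ minus the usual major index. The word of $T$ has a particle of label $\lambda_i$ at site $T(1,i)$ for each $i$. Set
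\[
G_w(\xx;q,t)=\sum_{T\text{ with word }w}q^{\comaj(T)}\,t^{\quinv(T)}\prod_{j\leq\lambda_i}x_{T(j,i)}.
\]

\begin{theorem}[\cite{AMM1,AMM2}]\label{thm:AMM}
The sum of $G_w$ over words of type $\lambda$ is $q^{n(\lambda')}\widetilde H_\lambda(\xx;q^{-1},t)$. The stationary probability of $w$ in the $t$-TAZRP is proportional to $G_w(\xx;1,t)$.
\end{theorem}

In both theorems the balance equations are identities between rational functions of $t$ with no poles on $[0,\infty)$, so they hold for all $t\geq0$.

\section{Random projection map on twisted multiline queues}\label{sec:proj}

From now on $t\geq0$ and $t\neq1$. Put $\tau=t$ if $t<1$ and $\tau=1/t$ if $t>1$. The procedure depends on a direction of travel and on a number $\theta$, given by the following table.
\begin{center}
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{fermionic}&\multicolumn{2}{c}{bosonic}\\
&$t<1$&$t>1$&$t<1$&$t>1$\\\hline
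direction&right&left&left&right\\
$\theta$&$1$&$1$&$0$&$1-\tau$
\end{tabular}
\end{center}

\subsection{The pairing procedure}

Let $Q$ be a row. We call its particles \dfn{targets}, and fix an order on the targets at each site. A \dfn{strand} is a walk in the direction of travel that starts at the site of a particle above $Q$. It may go around the ring many times, and its \dfn{length} is its number of steps. At any moment a target $b$ is either \dfn{free}, and then $d(b)=\infty$, or \dfn{paired}, and then it is the end of exactly one strand, of length $d(b)$. Initially all targets are free.

\begin{defn}[Insertion]\label{def:insertion}
To insert a particle at site $a$, start a moving strand of length $0$ at $a$. It visits the targets at $a$, then those at the next site, and so on periodically. Suppose it visits $b$ while its length is $d$.
\begin{itemize}[leftmargin=*]
\item If $d(b)\leq d$, it moves on.
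\item If $d(b)>d$, toss a coin that shows heads with probability $1-\tau$ if $d>0$, and with probability $\theta$ if $d=0$. On tails the strand moves on. On heads it ends at $b$. If $b$ was free, the insertion is over. Otherwise the strand that used to end at $b$ is released, and continues from $b$ as the moving strand.
\end{itemize}
As soon as the length of the moving strand is at least $d(b)$ for every target $b$, this strand is erased, the particle at its start \dfn{collapses}, and the insertion is over.
\end{defn}

The length of the moving strand never decreases, so each target produces heads at most once per insertion. If some target is free, the insertion almost surely ends by pairing a free target. Otherwise it ends in a collapse.

\begin{defn}[Row operator]\label{def:row}
Let $u$ be a word, assumed fermionic in the fermionic case. Insert its particles into $Q$ in weakly decreasing order of label, breaking ties by a fixed rule that may depend on the earlier insertions into $Q$. \dfn{Stage $m$} is the moment at which exactly the particles with label at least $m$ have been inserted. At stage $m$, let $I_m$ be the multiset of sites of paired targets, $N_m$ the multiset of sites of collapsed particles, and $h_m$ the total number of times the strands cross the seam. The random word $w=Q(u)$ is given by
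\begin{equation}\label{eq:levels}
w^{(1)}=Q+N_1,\qquad w^{(m)}=I_{m-1}+N_m\quad(m\geq2),
\end{equation}
and the \dfn{energy} of this step is $\sum_{m\geq1}h_m$.
\end{defn}

Thus inserting a particle of label $\ell$ either gives the label $\ell+1$ to a newly paired target or gives the label $\ell$ to a collapsed particle. Targets that remain free get the label $1$. We show in Corollary~\ref{cor:ties} that the rule for ties does not matter.

\begin{lemma}\label{lem:basic}
Let $m_0$ be minimal with $\abs{u^{(m_0)}}\leq\abs{Q}$. Then $w=Q(u)$ has $w^{(m_0)}=Q$, and its other level sets have the same sizes as the level sets of $u$. In the fermionic case, $w$ is fermionic.
\end{lemma}

\begin{proof}
We have $\abs{I_m}+\abs{N_m}=\abs{u^{(m)}}$, with $I_m=Q$ for $m<m_0$ and $N_m=\emptyset$ for $m\geq m_0$. Substituting in~\eqref{eq:levels} gives the first claim. In the fermionic case, a particle above a target takes it with length $0$ and is never released. Hence no particle collapses at a site of $Q$.
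\end{proof}

\begin{defn}[Projection map and row swap]\label{def:Phi}
For a multiline queue $\Qbf=(Q_1,\dots,Q_k)$ and an input word $u$, define
\[
\Phi=Q_1\bigl(Q_2(\cdots Q_k(u)\cdots)\bigr),
\]
with independent coins. Let $\maj$ be the total energy of the $k$ steps if $t<1$, and its negative if $t>1$. For $1\leq i<k$, the row $Q_{i+1}$ is a level set of the word inserted into $Q_i$, by Lemma~\ref{lem:basic}. Let $I$ and $N$ be the multisets of paired targets and collapsed particles at the corresponding stage. Define $\sigma_i$ to be the multiline queue obtained from $\Qbf$ by the replacement
\[
(Q_i,\,Q_{i+1})\longmapsto(I+N,\;Q_i+Q_{i+1}-I-N),
\]
which moves the unpaired particles to the other row. We write $\PP_{\Qbf,u}$ for the joint law of these random objects. When $u$ is empty, we denote them by $\Phi(\Qbf)$, $\maj(\Qbf)$ and $\sigma_i(\Qbf)$.
\end{defn}

By Lemma~\ref{lem:basic}, if the shape of $\Qbf$ rearranges to $\lambda'$, then $\Phi(\Qbf)$ has type $\lambda$. We write $\EE[Z;\mathcal A]$ for the expectation of $Z$ times the indicator of an event $\mathcal A$.

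\begin{example}\label{ex:one}
Take the fermionic case with $t<1$, $u=1201$ and $Q=\{1,3\}$, and insert the particles at sites $2,1,4$ in this order. The output $3120$ arises as follows. The strand from site $2$ ends at site $1$ with length $3+4i$, which has probability $(1-t)t^{2i+1}$ and gives $h_2=i+1$. The particle at site $1$ releases this strand, which then ends at site $3$ with length $5+4(i+j)$ with probability $(1-t)t^j$. Finally, the strand from site $4$ takes site $3$ with length $3+4l$ for some $l\leq i+j$, with probability $(1-t)t^l$. Then the particle at site $2$ collapses and $h_1=l+1$. Therefore
\[
\EE\bigl[q^{\maj};\,Q(u)=3120\bigr]=(1-t)^3\sum_{\substack{i,j,l\geq0\\ l\leq i+j}}t^{2i+j+l+1}q^{i+l+2}
=\frac{q^2t(1-t)^2(1+qt^2)}{(1-qt^2)(1-q^2t^3)}.
\]
\end{example}

\subsection{Comparison with earlier projection maps}

\begin{lemma}\label{lem:zero}
At $t=0$, the maps $\Phi$ and $\sigma_i$ are the projection maps and the combinatorial R matrices of~\cite{MS}.
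\end{lemma}

\begin{proof}
Read the ring in the direction of travel, writing an opening bracket for each inserted particle and a closing bracket for each target. Within a site, the opening brackets come first in the fermionic case and last in the bosonic case. By \cite[Remarks~3.2 and~3.7]{MS}, up to a uniform shift of the labels in each intermediate row, the procedure of~\cite{MS} is~\eqref{eq:levels} with $I_m$ and $N_m$ computed by cyclic bracket matching. The combinatorial R matrix moves the unmatched particles to the other row. So it suffices to show that the unmatched brackets are our free targets and collapsed particles.

At $t=0$ every toss gives heads, except for bosonic tosses at length $0$, and those concern targets whose brackets precede that of the particle. The numbers $d(b)$ never increase. Hence, whenever a strand has passed the bracket of a target $b$ at length $d$, we have $d(b)\leq d$ from then on. This stays true if we let the strand of a collapsed particle continue forever.

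It follows that no strand passes a free target. Also, no strand can start at a site strictly before a collapsed particle and end at a target $b$ beyond its bracket, because the collapsed strand would pass $b$ at a length smaller than $d(b)$. List the collapsed particles first among the opening brackets at their site. Then the brackets between two consecutive unpaired ones are matched among themselves. The unpaired brackets are all of one kind, and the claim follows.
\end{proof}

In all generating functions we take $0<q\leq1$ if $t<1$ and $q\geq1$ if $t>1$, so that $q^{\maj}\leq1$. Put
\[
c_\lambda(q,t)=\prod_{i}\prod_{j=1}^{\lambda_i-1}\frac{1-t^{\lambda'_j-i+1}}{1-q^{\lambda_i-j}\,t^{\lambda'_j-i+1}},
\]
and note that $c_\lambda(1,t)=1$.

\begin{prop}\label{prop:straight}
For a word $w$ of type $\lambda$, the sum $\sum_{\Qbf}\wt(\Qbf)\,\EE[q^{\maj(\Qbf)};\Phi(\Qbf)=w]$ equals $F_w$ when $w$ is fermionic and $\Qbf$ ranges over $\MLQ(\lambda',n)$. It equals $c_\lambda G_w$ when $\Qbf$ ranges over $\bMLQ(\lambda',n)$.
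\end{prop}

\begin{proof}
We may choose the rule for ties freely by Corollary~\ref{cor:ties} below, whose proof does not use this proposition. Nothing collapses in a straight multiline queue. Releasing a strand changes neither the position of the moving endpoint nor the total number of seam crossings. So the insertion of a particle of label $\ell$ adds to the energy $\ell$ times the number of seam crossings of the moving endpoint, and only the tosses at free targets matter.

A fermionic particle above a free target takes it and contributes $1$. In all other cases, list the $\varphi$ free targets in the order in which they are first visited at positive length under the rule for $t<1$. Suppose that $b$ has $s$ predecessors and is reached after $\varepsilon$ seam crossings. For $t<1$, pairing $b$ contributes
\[
\sum_{j\geq0}(1-t)\,t^{s+j\varphi}q^{\ell(\varepsilon+j)},
\]
which is~\eqref{eq:omega}. For $t>1$ the list is traversed in reverse, up to the immaterial order within a site, and $b$ is reached after $1-\varepsilon$ crossings. The contribution is $(1-\tau)\tau^{\varphi-1-s}q^{-\ell(1-\varepsilon)}/(1-q^{-\ell}\tau^{\varphi})$, which is again~\eqref{eq:omega}. This proves the fermionic statement.

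In the bosonic case, let $r=\lambda'_j$ and $r'=\lambda'_{j+1}$. Suppose row $j+1$ of an array $T$ is $a_1,\dots,a_{r'}$, and insert particles with these sites and with labels $\ell_i=\lambda_i-j$, in this order, into a row $D$ of size $r$. Let $b_i$ be the site of the $i$th newly paired target, and let $D_i=D-\{b_1,\dots,b_{i-1}\}$, which has size $\varphi_i=r-i+1$. Summing~\eqref{eq:omega} over the free targets at $b_i$ gives
\[
\frac{(1-t)\,[D_i(b_i)]_t\;t^{s_i}q^{\ell_i\varepsilon_i}}{1-q^{\ell_i}t^{\varphi_i}}.
\]
Here $s_i$ counts the $c\in D_{i+1}$ for which $(a_i,b_i,c)$ satisfies~\eqref{eq:quinv}, and $\varepsilon_i=1$ exactly when $a_i\leq b_i$. Moreover,
\[
\frac{[r]_t!}{\prod_a[D(a)]_t!}\prod_{i\leq r'}[D_i(b_i)]_t=\frac{[r-r']_t!}{\prod_a[D_{r'+1}(a)]_t!}\prod_{i\leq r'}[\varphi_i]_t.
\]
The multinomial coefficient on the right enumerates the orderings $b_{r'+1},\dots,b_r$ of $D_{r'+1}$ by their number of increasing pairs, and these pairs are the triples~\eqref{eq:quinv} with $a=0$. So the weighted sum over $D$ and over the tosses is the sum over all choices $b_1,\dots,b_r$ of row $j$ of $T$, weighted as in $G_w$, times $\prod_{i\leq r'}(1-t^{\varphi_i})/(1-q^{\ell_i}t^{\varphi_i})$. The output has the label $\lambda_i-j+1$ at $b_i$. Iterating from the top row gives $c_\lambda G_w$.
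\end{proof}

\subsection{Dependence on the parameter}

\begin{lemma}\label{lem:analytic}
Fix $\Qbf$, $u$, a column of the table, and a set of complete runs of the procedure. The probability of this set extends to a holomorphic function of $\tau$ on the disc $\abs{\tau}<1$.
\end{lemma}

\begin{proof}
Disregard the tosses at length $0$ in the columns with $\theta=0$ or $\theta=1$. A run is determined by its sequence of tosses, and a run with $i$ tails and $j$ heads has probability $\tau^i(1-\tau)^j$. Each target gives heads at most once per insertion, so $j$ is bounded. The number of runs with $i$ tails therefore grows at most polynomially in $i$, and the sum over runs converges locally uniformly on the disc.
\end{proof}

The points $1/p$ with $p$ prime accumulate at $0$. Consequently, a linear relation among such probabilities, with coefficients that are Laurent polynomials in $\tau$, holds identically once it holds at $\tau=1/p$ for all primes $p$.

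\section{Projection maps via nilpotent matrices}\label{sec:nilp}

Until Section~\ref{sec:mainthm}, let $\tau=1/p$ with $p$ prime, and put $\OO=\FF_p[[z]]$ and $K=\FF_p((z))$. The word \emph{uniform} refers to normalized Haar measure. Renumbering the sites by $a\mapsto n+1-a$ if necessary, we assume that strands travel in the increasing direction. This does not move the seam.

\subsection{Insertion as Gaussian elimination}

A \dfn{lattice} in a finite-dimensional $K$-vector space $E$ is the $\OO$-span of a basis. For lattices $\Lambda\subseteq L$ we write $[L:\Lambda]=\dim_{\FF_p}L/\Lambda$. For any $K$-linear map $\pi$ defined on $E$,
\begin{equation}\label{eq:index}
[L:\Lambda]=[L\cap\ker\pi:\Lambda\cap\ker\pi]+[\pi L:\pi\Lambda].
\end{equation}
A \dfn{filtration} of $E$ is a decreasing chain of lattices $(E^a)_{a\in\ZZ}$ with $E^{a+n}=zE^a$. Put
\[
L(E)=E^1,\qquad \gr_aE=E^a/E^{a+1},\qquad v(e)=\sup\{a:e\in E^a\}.
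\]
Let $\type E$ be the multiset in which $a\in[n]$ has multiplicity $\dim_{\FF_p}\gr_aE$. It has $\dim_KE$ elements. Subspaces, quotients and direct sums carry induced filtrations, and $\type E=\type W+\type E/W$ for every subspace $W$.

A basis $(e_i)$ is \dfn{adapted} if $v(\sum c_ie_i)=\min v(c_ie_i)$ for all $c_i\in K$. In that case $\type E$ consists of the residues of the $v(e_i)$ modulo $n$. Lifting bases of $\gr_1E,\dots,\gr_nE$ produces an adapted basis with all $v(e_i)\in[n]$, and any such basis spans $L(E)$ over $\OO$. Since $\gr_aW\subseteq\gr_aE$ for a subspace $W$, this basis can be chosen to contain a basis of each member of a given chain of subspaces. A basis stays adapted if we multiply one of its vectors $e$ by a nonzero scalar, or add to $e$ a vector $e'$ in the span of the others with $v(e')\geq v(e)$.

\begin{lemma}\label{lem:elim}
Let $V$ be a filtered space of type $Q$. Let $W=W_1\supseteq W_2\supseteq\cdots$ be a filtered space with subspaces of types $u^{(1)},u^{(2)},\dots$, and fix an adapted basis of $W$ as above. Let $f\colon W\to V$ be a random linear map under which the basis vectors have independent images. For a basis vector $e$ with $v(e)=a$, assume that $f(e)$ is uniform on
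\[
V^{a+1}\ \text{ if }\theta=0,\qquad V^a\setminus V^{a+1}\ \text{ if $\theta=1$ and $a\in Q$},\qquad V^a\ \text{ otherwise}.
\]
Then, for any rule for ties, the tosses used to compute $Q(u)$ can be realized as functions of $f$ so that, almost surely, for all $m$,
\begin{equation}\label{eq:elim}
I_m=\type f(W_m),\qquad N_m=\type(W_m\cap\ker f),\qquad h_m=[L(fW_m):fL(W_m)].
\end{equation}
\end{lemma}

\begin{proof}
The case $V=0$ is clear, so let $r=\dim V\geq1$. Identify the particles of $u$ with the basis vectors of $W$. Identify the targets with an adapted basis $y_1,\dots,y_r$ of $V$ with $1\leq v(y_1)\leq\dots\leq v(y_r)\leq n$, and set $y_{s+r}=zy_s$ for $s\in\ZZ$. Thus $y_s$ and $y_{s+r}$ represent the same target on consecutive turns. Every vector of $V$ has a unique expansion $\sum_s\xi_sy_s$ with \emph{digits} $\xi_s\in\FF_p$ that vanish for $s\ll0$.

We will modify $y_1,\dots,y_r$, and the basis of the span of the inserted vectors, keeping both adapted and keeping their valuations up to order and multiples of $n$. Between insertions we maintain the following normal form. Collapsed particles are basis vectors in $\ker f$. The other inserted basis vectors correspond bijectively to the paired targets: if $y_s$ represents a paired target $b$, then $y_s=f(e')$, where $e'$ is a power of $z$ times the corresponding basis vector, and $v(y_s)-v(e')=d(b)$.

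Let $e$ be the next vector to be inserted. Its choice and the current basis of $V$ depend only on the images of the earlier vectors. So, given the past, the digits of $f(e)$ in the current basis are independent. They vanish when $v(y_s)<v(e)$, are uniform when $v(y_s)>v(e)$, and are nonzero with probability $\theta$ when $v(y_s)=v(e)$. We read them in increasing order, starting at valuation $v(e)$, and $e$ will always denote the vector of the moving strand. On arrival at $y_s$, the earlier digits of $f(e)$ vanish, and the remaining ones have the law just described, conditionally on the tosses so far. The moving strand has length $d=v(y_s)-v(e)$. Let $b$ be the target represented by $y_s$, and write $y_s=f(e')$ as above if $b$ is paired.

If $d(b)\leq d$, then $v(e')\geq v(e)$, and we replace $e$ by $e-\xi_se'$. This clears the digit $\xi_s$ and changes no other digit. If $d(b)>d$, we declare the toss to be heads exactly when $\xi_s\neq0$, which has the required probability. On tails there is nothing to do.

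On heads, rescale $e$ so that $f(e)=y_s+\eta$, where $\eta$ involves only later digits. These digits are independent and uniform: if $\theta=0$ then $d>0$, and if $\theta=1$ there is at most one target per site. Write $\eta=cy_s+\eta_0$, where $(c,\eta_0)$ is uniform on
\[
z\OO\times(\OO y_{s+1}+\dots+\OO y_{s+r-1}).
\]
Replace $y_s$ by $y'_s=y_s+\eta$, and its multiples $y_{s+jr}$ accordingly. Now $e$ is paired with $b$ at length $d$. If $b$ was free, the normal form is restored. Otherwise $v(e')<v(e)$, and we replace $e'$ by $e-e'$, which has the same valuation and becomes the moving vector. Its image is
\[
f(e-e')=\eta=\frac{c}{1+c}\,y'_s+\frac{\eta_0}{1+c}.
\]
The map $c\mapsto c/(1+c)$ is an isometric bijection of $z\OO$, and $1+c$ is a unit. Hence the digits of this image after position $s$, taken in the new basis, are again independent and uniform. The scan therefore continues as the released strand does.

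Finally, suppose $d(b)\leq d$ for all targets $b$. Then $f(e)=f(e'')$ for some $e''$ in the span of the paired vectors, and adaptedness gives
\[
v(e'')\geq v(f(e))-\max_bd(b)\geq v(f(e))-d\geq v(e).
\]
Replacing $e$ by $e-e''\in\ker f$ records the collapse and restores the normal form.

At stage $m$ the inserted vectors span $W_m$, and the normal form gives the first two equalities in~\eqref{eq:elim}. Scale all basis vectors to have valuations in $[n]$. A paired vector is then sent to $z^jy_s$ with $1\leq s\leq r$, where $j$ is the number of seam crossings of its strand. This gives the third equality.
\end{proof}

\begin{cor}\label{cor:ties}
For every $t\geq0$ with $t\neq1$, the joint law of $(I_m,N_m,h_m)_{m\geq1}$ does not depend on the rule for ties.
\end{cor}

\begin{proof}
The right-hand sides in~\eqref{eq:elim} do not involve the rule. Now apply Lemma~\ref{lem:analytic}.
\end{proof}

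\subsection{The word of a nilpotent operator}

Let $X$ be a nilpotent operator on a filtered space $E$ that preserves every $E^a$. For $m\geq1$, put
\[
W_m(X)=X^{m-1}(\ker X^m)=\ker X\cap\im X^{m-1},\qquad \Lambda_m(X)=X^{m-1}L(\ker X^m).
\]
The dimension of $W_m(X)$ is the number of Jordan blocks of size at least $m$. Let $\Phi(X)$ be the word with level sets $\type W_m(X)$, and let
\[
\deg X=\sum_{m\geq1}\bigl[L(W_m(X)):\Lambda_m(X)\bigr].
\]
We call such an $X$ \dfn{admissible} if every induced operator $\gr_aX$ is zero when $\theta=0$, and has kernel of dimension at most $1$ when $\theta=1$. When $\theta=1-\tau$ there is no further condition.

\begin{defn}\label{def:model}
Given $\Qbf$, choose filtered spaces $V_j$ of type $Q_j$, and set $E_j=V_1\oplus\dots\oplus V_j$ and $E=E_k$. The \dfn{random operator of $\Qbf$} is uniform among the admissible $X$ with $XE_j\subseteq E_{j-1}$ for all $j$.
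\end{defn}

\begin{prop}\label{prop:model}
The procedure on $\Qbf$ with empty input can be realized as a function of its random operator $X$ so that the following hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $j$, the word produced by the rows $Q_k,\dots,Q_{j+1}$ and their total energy are the word and the degree of the operator induced by $X$ on $E/E_j$.
\item Let $k\geq2$, let $Y=X|_{E_2}$, and let $Q_1'$ be the bottom row of $\sigma_1(\Qbf)$. Then $(Q_1,Q_1')$ equals $(\type\ker Y,\type\im Y)$ if $\abs{Q_1}\geq\abs{Q_2}$, and equals $(\type\im Y,\type\ker Y)$ if $\abs{Q_1}\leq\abs{Q_2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial, and prove in addition that $V_1$ is one of the spaces $W_m(X)$. Put $V=V_1$ and $E'=V_2\oplus\dots\oplus V_k$. Write $X(y+e)=f(e)+X'e$ for $y\in V$ and $e\in E'$, where $f\colon E'\to V$ and $X'\colon E'\to E'$. Let $W_m,\Lambda_m$ refer to $X$, and $W'_m,\Lambda'_m$ to $X'$.

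\emph{The law of $(X',f)$.} We claim that $X'$ is the random operator of $(Q_2,\dots,Q_k)$, and that, given $X'$, the restriction of $f$ to $W'_1=\ker X'$ is as in Lemma~\ref{lem:elim}. For $\theta\neq1$ this is clear, because admissibility imposes separate conditions on $X'$ and $f$.

Let $\theta=1$. Then $X$ is admissible exactly when $X'$ is admissible, $f$ respects the filtrations, and $\gr_af$ is injective on $\ker\gr_aX'$ for each $a\in Q_1$. This kernel is a line whenever $\gr_aE'\neq0$, so the measure of the set of allowed $f$ does not depend on $X'$. This proves the first half of the claim. Now choose, measurably in $X'$, an adapted basis of $E'$ with valuations in $[n]$ that contains a basis of each $W'_m$. The condition at $a$ involves only the images of the basis vectors of valuation $a$. If one of these, $e$, lies in $\ker X'$, then its class spans $\ker\gr_aX'$, and the condition reads $v(f(e))=a$. This proves the second half.

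We may therefore run the upper rows from $X'$ by induction, and the bottom row from $f$ by Lemma~\ref{lem:elim}. Put $Z_m=W'_m\cap\ker f$. For each $m$ we have $N_m=\emptyset$ or $I_m=Q_1$, so by~\eqref{eq:elim},
\begin{equation}\label{eq:rank}
Z_m=0\qquad\text{or}\qquad fW'_m=V.
\end{equation}

\emph{The word.} For $j\geq1$ we have $X^j(y+e)=f(X'^{\,j-1}e)+X'^{\,j}e$. In particular $W_1=V\oplus Z_1$. Let $\pi\colon E\to E'$ be the projection. For $m\geq2$, the same formula gives
\begin{equation}\label{eq:exact}
W_m\cap V=fW'_{m-1},\quad \pi W_m=Z_m,\qquad
\Lambda_m\cap V=f\Lambda'_{m-1},\quad \pi\Lambda_m=\Lambda'_m\cap Z_m.
\end{equation}
By~\eqref{eq:rank}, either $W_m\subseteq V$ or $W_m\supseteq V$. In both cases
\begin{equation}\label{eq:split}
W_m=fW'_{m-1}\oplus Z_m.
\end{equation}
Taking types and using~\eqref{eq:elim}, we recover~\eqref{eq:levels}. We also get $W_{m_0}=V$ for the index $m_0$ of Lemma~\ref{lem:basic}.

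\emph{The degree.} Put $A_m=[L(fW'_m):f\Lambda'_m]$ and $B_m=[L(Z_m):\Lambda'_m\cap Z_m]$. Applying~\eqref{eq:index} to $\pi$ and using~\eqref{eq:exact} and~\eqref{eq:split}, we find $[L(W_m):\Lambda_m]=A_{m-1}+B_m$ for $m\geq2$. Since $[L(W_1):\Lambda_1]=B_1=0$, this gives $\deg X=\sum_m(A_m+B_m)$. Applying~\eqref{eq:index} to $f$ gives
\[
[L(W'_m):\Lambda'_m]=B_m+[fL(W'_m):f\Lambda'_m]=B_m+A_m-h_m.
\]
Hence $\deg X=\deg X'+\sum_mh_m$, which completes the proof of (i).

For (ii), induction gives $V_2=W'_m$ for some $m$. With $g=f|_{V_2}$, equation~\eqref{eq:elim} shows that $Q'_1=\type\im g+\type\ker g$. By~\eqref{eq:rank}, $g$ has maximal rank. Since $\im Y=\im g$ and $\ker Y=V_1\oplus\ker g$, the claim follows.
\end{proof}

\subsection{Averaging over filtrations}

Fix a composition $\alpha$ of $M$ and a multiset $\nu$ of $M$ sites. Let $E=K^M$, and let $E_j$ be spanned by the first $\alpha_1+\dots+\alpha_j$ coordinate vectors. The \dfn{$\alpha$-ensemble} is the following pair $(X,\mathcal F)$ of independent random objects. The matrix $X$ is uniform among the matrices over $\OO$ with $XE_j\subseteq E_{j-1}$ for all $j$. The filtration $\mathcal F$ is uniform among the filtrations of $E$ of type $\nu$ with $L(E)=\OO^M$. These filtrations correspond to partial flags in $\FF_p^M$, so there are finitely many. Let $\Qbf(\mathcal F)$ be the multiline queue with rows $\type E_j/E_{j-1}$.

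\begin{lemma}\label{lem:count}
Let $\Qbf$ have shape $\alpha$ and content $\nu$, and assume it is fermionic if $\theta=1$. Then
\[
\PP\bigl(\Qbf(\mathcal F)=\Qbf\text{ and $X$ is admissible}\bigr)=C\,\wt(\Qbf)\big|_{\xx=1},
\]
where $C>0$ does not depend on $\Qbf$ or on the order of the parts of $\alpha$. Conditionally on this event, $X$ is the random operator of $\Qbf$, up to an isomorphism preserving the filtration and the subspaces $E_j$.
\end{lemma}

\begin{proof}
Let $\mathcal P\subseteq GL_M(\OO)$ be the stabilizer of the flag $(E_j)$. Conjugation by $\mathcal P$ preserves the law of $X$. The existence of adapted bases shows that $\mathcal P$ is transitive on the filtrations with $\Qbf(\mathcal F)=\Qbf$. We may therefore work with one such filtration for which the standard basis is adapted, and the second assertion follows.

Put $m_{ja}=Q_j(a)$. The standard basis splits into blocks $(j,a)$ of size $m_{ja}$, according to the row $j$ and the valuation $a$. Set
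\[
D=\sum_{j<j'}\alpha_j\alpha_{j'},\qquad A=\sum_{j\leq j',\ a\geq a'}m_{ja}m_{j'a'},\qquad B=\sum_{j<j',\ a>a'}m_{ja}m_{j'a'}.
\]
Then $A-B=\frac12\sum_j\alpha_j^2+\frac12\sum_a\nu(a)^2$. The reduction of $\mathcal P$ modulo $z$ has order $p^D\prod_j\abs{GL_{\alpha_j}(\FF_p)}$. In it, the stabilizer of $\mathcal F$ consists of the invertible matrices whose block from $(j',a')$ to $(j,a)$ vanishes unless $j\leq j'$ and $a\geq a'$. Since $\abs{GL_m(\FF_p)}=p^{m^2}(1-\tau)^m[m]_\tau!$, this stabilizer has order $p^A(1-\tau)^M\prod_{j,a}[m_{ja}]_\tau!$.

Admissibility depends only on $X$ modulo $z$. If $\theta=0$, it has probability $p^{B-D}$ for each of these filtrations. Multiplying by their number, we find that the probability in the lemma is
\[
\frac{C_0}{\prod_{j,a}[m_{ja}]_\tau!},
\]
where $C_0$ is independent of $\Qbf$ and symmetric in $\alpha$. As $t=\tau$, this is the claim for $\theta=0$.

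In the other two cases, we must multiply by the number of allowed tuples $(\gr_1X,\dots,\gr_nX)$. If $\theta=1-\tau$, then $t=p$, and this number is $p$ raised to the power
\[
\sum_a\sum_{j<j'}m_{ja}m_{j'a}=\sum_a\binom{\nu(a)}2-\sum_{j,a}\binom{m_{ja}}2.
\]
The claim follows from $[m]_p!=p^{\binom m2}[m]_\tau!$. If $\theta=1$, then every $m_{ja}\leq1$, so $\gr_aX$ ranges over the strictly upper triangular matrices of size $\nu(a)$ with kernel of dimension at most $1$. Their number depends only on $\nu(a)$.
\end{proof}

\begin{lemma}\label{lem:transpose}
Let $\alpha'=(\alpha_2,\alpha_1,\alpha_3,\dots,\alpha_k)$, and let $\Gamma=GL_{\alpha_1+\alpha_2}(\OO)$ act on the first $\alpha_1+\alpha_2$ coordinates. Every measurable $\Gamma$-stable set of pairs $(X,\mathcal F)$ has the same probability in the $\alpha$-ensemble as in the $\alpha'$-ensemble.
\end{lemma}

\begin{proof}
Let $\gamma$ be uniform in $\Gamma$ and independent of $(X,\mathcal F)$. Then $\gamma\mathcal F$ is uniform and independent of $(\gamma,X)$. So it suffices to show that $\gamma X\gamma^{-1}$ has the same law in both ensembles. Write
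\[
X=\begin{pmatrix}Y&U\\0&\overline X\end{pmatrix},\qquad Y=\begin{pmatrix}0&g\\0&0\end{pmatrix},\qquad
\gamma X\gamma^{-1}=\begin{pmatrix}\gamma Y\gamma^{-1}&\gamma U\\0&\overline X\end{pmatrix}.
\]
The three blocks of the last matrix are independent, $\gamma U$ is uniform, and $\overline X$ has the same law in both ensembles. The matrix $g$ is uniform of size $\alpha_1\times\alpha_2$ in one ensemble and $\alpha_2\times\alpha_1$ in the other, so we may couple the two to be transposes.

By the Smith normal form, $Y$ is $\Gamma$-conjugate to the direct sum of a zero matrix and the matrices $\left(\begin{smallmatrix}0&z^e\\0&0\end{smallmatrix}\right)$, where $z^e$ runs over the nonzero invariant factors of $g$. Transposition preserves the invariant factors. The two matrices $Y$ are thus $\Gamma$-conjugate, and $\gamma Y\gamma^{-1}$ has the same law for both.
\end{proof}

\subsection{Invariance under the row swap}\label{sec:mainthm}

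\begin{theorem}\label{thm:main}
Let $t\geq0$ with $t\neq1$. Let $\Qbf$ and $\Qbf'$ be multiline queues with $k$ rows, both fermionic or both bosonic, and let $1\leq i<k$. For every input word $u$, every word $w$ and every $m\in\ZZ$,
\begin{equation}\label{eq:main}
\wt(\Qbf)\;\PP_{\Qbf,u}\bigl(\sigma_i=\Qbf',\ \Phi=w,\ \maj=m\bigr)
=\wt(\Qbf')\;\PP_{\Qbf',u}\bigl(\sigma_i=\Qbf,\ \Phi=w,\ \maj=m\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Both sides vanish unless $\Qbf$ and $\Qbf'$ have the same content, agree outside rows $i$ and $i+1$, and have the sizes of these two rows exchanged. The other rows use independent coins, and interact with these two only through the word that enters and the word that leaves. Conditioning on those words and on the energies of the other rows reduces us to $\Qbf=(Q_1,Q_2)$ and $\Qbf'=(Q'_1,Q'_2)$. By symmetry we may assume $\abs{Q_1}\geq\abs{Q_2}$. We may also set $\xx=1$ and, by Lemma~\ref{lem:analytic}, take $\tau=1/p$. Let $h=\pm m$ be the energy that corresponds to $\maj=m$.

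We first produce $u$ from additional rows $Q_3,Q_4,\dots$, one for each nonempty level set. If $\theta\neq0$, let $Q_{j+2}=u^{(j)}$. With positive probability, every insertion ends at length $0$, and these rows turn the empty word into $u$. If $\theta=0$, let $Q_{j+2}$ be $u^{(j)}$ rotated $j-1$ steps against the direction of travel. The same then holds with length $1$. Choose $h'$ such that these rows produce $u$ with total energy $h'$ with some probability $\rho>0$.

Let $\alpha$ and $\nu$ be the shape and the content of $(Q_1,Q_2,Q_3,\dots)$. Then $(Q'_1,Q'_2,Q_3,\dots)$ has shape $\alpha'$ and content $\nu$. The subspaces $E_2,E_3,\dots$ are common to the two ensembles. Write $Y=X|_{E_2}$, and let $\overline X$ be the operator induced on $E/E_2$. Let $\mathcal S$ be the set of pairs $(X,\mathcal F)$ for which $X$ preserves $E_2$, is admissible, and satisfies
\begin{gather*}
\type\ker Y=Q_1,\qquad \type\im Y=Q'_1,\qquad \type E_2=Q_1+Q_2,\qquad \type E_j/E_{j-1}=Q_j\quad(j\geq3),\\
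\Phi(\overline X)=u,\qquad \deg\overline X=h',\qquad \Phi(X)=w,\qquad \deg X=h'+h.
\end{gather*}
None of these conditions mentions $E_1$, so $\mathcal S$ is $\Gamma$-stable.

A uniform matrix over $\OO$ almost surely has maximal rank. In the $\alpha$-ensemble we thus have $E_1=\ker Y$ almost surely, and $\mathcal S$ forces $\Qbf(\mathcal F)=(Q_1,Q_2,Q_3,\dots)$. By Lemma~\ref{lem:count} and Proposition~\ref{prop:model}, the probability of $\mathcal S$ is the left side of~\eqref{eq:main} multiplied by $C\rho\prod_{j\geq3}\wt(Q_j)$.

In the $\alpha'$-ensemble we have $E_1=\im Y$ almost surely, and $\mathcal S$ forces $\Qbf(\mathcal F)=(Q'_1,Q'_2,Q_3,\dots)$. There the probability of $\mathcal S$ is the right side of~\eqref{eq:main} multiplied by the same positive number. The two probabilities agree by Lemma~\ref{lem:transpose}.
\end{proof}

At $t=0$ all the probabilities in~\eqref{eq:main} are $0$ or $1$. By Lemma~\ref{lem:zero}, the theorem then gives $\Phi(\sigma_i(\Qbf))=\Phi(\Qbf)$, which is the main result of~\cite{MS}.

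\begin{example}
Let $u=0100$, $w=3120$, $\Qbf=(\{1,3\},\{1,2,4\})$ and $\Qbf'=(\{1,2,3\},\{1,4\})$, with $t<1$. On either side, the output $w$ forces $\sigma_1$ to exchange $\Qbf$ and $\Qbf'$. The top row of $\Qbf$ sends $u$ to $1201$ with no energy, so $\EE[q^{\maj};\Phi=w]$ for $\Qbf$ was computed in Example~\ref{ex:one}. For $\Qbf'$ nothing collapses, and the weights~\eqref{eq:omega} give
\[
\frac{1-t}{1-qt^2}\cdot\frac{(1-t)q^2}{1-q^2t^3}\cdot\frac{(1-t)t}{1-qt^2}+\left(\frac{(1-t)qt}{1-qt^2}\right)^2
=\frac{q^2t(1-t)^2(1+qt^2)}{(1-qt^2)(1-q^2t^3)},
\]
as the theorem predicts.
\end{example}

\begin{remark}\label{rem:sharp}
For $t>0$, one cannot replace $\sigma_i$ by a deterministic map that preserves the content and the law of $\Phi$. Take $n=3$ and content $\{1,2,3\}$. In shape $(1,2)$ the label $2$ always lands on the single site of $Q_1$, whereas in shape $(2,1)$ it lands on each of two sites with positive probability.
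\end{remark}

For $r\geq0$, define a linear operator on formal combinations of fermionic (respectively, all) words by
\[
\Psi_r\,u=\sum_{\abs{Q}=r}\wt(Q)\sum_w\EE\bigl[q^{\maj};\,Q(u)=w\bigr]\,w,
\]
where $Q$ runs over fermionic (respectively, bosonic) rows. The next statement extends the commutativity conjectured in~\cite{AAMP1} and proved in~\cite{AGS}, which is the fermionic case with $t=0$ and $q=1$.

\begin{cor}\label{cor:commute}
For all $r,s\geq0$, we have $\Psi_r\Psi_s=\Psi_s\Psi_r$.
\end{cor}

\begin{proof}
Multiply~\eqref{eq:main} by $q^m$, and sum over $m$, over $\Qbf$ of shape $(r,s)$, and over $\Qbf'$ of shape $(s,r)$.
\end{proof}

\section{Macdonald polynomials and stationary distributions from twisted multiline queues}\label{sec:appl}

\begin{theorem}\label{thm:macdonald}
Let $\alpha$ be any composition whose nonzero parts rearrange to $\lambda'$, and let $w$ be a word of type $\lambda$, fermionic in the first formula. Then
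\begin{align*}
\sum_{\Qbf\in\MLQ(\alpha,n)}\wt(\Qbf)\,\EE\bigl[q^{\maj(\Qbf)};\,\Phi(\Qbf)=w\bigr]&=F_w(\xx;q,t),\\
\sum_{\Qbf\in\bMLQ(\alpha,n)}\wt(\Qbf)\,\EE\bigl[q^{\maj(\Qbf)};\,\Phi(\Qbf)=w\bigr]&=c_\lambda(q,t)\,G_w(\xx;q,t).
\end{align*}
In particular,
\begin{align*}
\sum_{\Qbf\in\MLQ(\alpha,n)}\wt(\Qbf)\,\EE\bigl[q^{\maj(\Qbf)}\bigr]&=P_\lambda(\xx;q,t),\\
\sum_{\Qbf\in\bMLQ(\alpha,n)}\wt(\Qbf)\,\EE\bigl[q^{\maj(\Qbf)}\bigr]&=c_\lambda(q,t)\,q^{n(\lambda')}\,\widetilde H_\lambda(\xx;q^{-1},t).
\end{align*}
\end{theorem}

\begin{proof}
Each of the first two sums is the coefficient of $w$ in the image of the empty word under $\Psi_{\alpha_1}\cdots\Psi_{\alpha_k}$. By Corollary~\ref{cor:commute} we may sort $\alpha$, and empty rows at the top have no effect. Proposition~\ref{prop:straight} then gives the first two formulas. Summing over $w$ and using Theorems~\ref{thm:CMW} and~\ref{thm:AMM} gives the other two.
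\end{proof}

\begin{cor}\label{cor:stationary}
Let $t\geq0$ with $t\neq1$, let all $x_a>0$, and let $\alpha$ be as above. Choose the rows $Q_j$ independently, each with probability proportional to its weight among the rows of size $\alpha_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For fermionic rows and $x_1=\dots=x_n$, the word $\Phi(\Qbf)$ has the stationary distribution of the ASEP of type $\lambda$.
\item For bosonic rows, $\Phi(\Qbf)$ has the stationary distribution of the $t$-TAZRP of type $\lambda$ with parameters $x_1,\dots,x_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Set $q=1$ in Theorem~\ref{thm:macdonald}, and apply Theorems~\ref{thm:CMW} and~\ref{thm:AMM}.
\end{proof}

\begin{remark}
Ayyer--Martin--Williams~\cite{AMW} proved that, for $0\leq t<1$, the inhomogeneous $t$-PushTASEP in which site $a$ rings at rate $1/x_a$ has stationary probabilities proportional to $F_w(\xx;1,t)$. So fermionic rows in any order, with general $\xx$, sample that distribution as well.

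At the excluded value $t=1$ our insertion need not terminate, and no algorithm is needed. The stationary distribution of the ASEP is then uniform, and the particles of the $t$-TAZRP move independently.
\end{remark}

We have not extended the second construction of~\cite{MS}, a ringing path Markov chain on bosonic twisted multiline queues at $t=0$. Since $\Phi$ is random for $t>0$, an analogue would have to remember more than the rows.

\begin{question}
For $t>0$, is there a ringing path dynamics on twisted multiline queues, equipped with their strands at every stage, that projects to the ASEP or the $t$-TAZRP and is compatible with the swaps $\sigma_i$?
\end{question}

\end{document}
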